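\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\title{Bounds on the Molecular and Quark Content\\ of the $X(3872)$ and the $\Lambda_c^+(2940)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quark models describe the $X(3872)$ as a $D\bar D^*$ molecule with a charmonium admixture $Z$. We replace the channel probabilities of individual models by inequalities that hold for whole classes of Hamiltonians, with no zero-range or separable approximation.

For local isospin-conserving forces and vertices of fixed sign, the pole residue gives an optimal lower bound on $Z$. For general short-range forces, the largest eigenphase over a finite energy interval gives an upper bound. We also extend Smorodinsky's theorem to two channels: a pure molecule bound by attractive central potentials of any shape has $r_0\ge-1.56$ fm. An isovector repulsion can invalidate this criterion.

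In the baryon sector, the isovector part of a $D^*N$ molecule at the $\Lambda_c^+(2940)$ mass is at most $8.3\%$ if the $I=1$ force does not bind.
\end{abstract}

\section{Introduction}

Several charmed hadrons lie within a few MeV of an $S$-wave threshold, and their wave functions should contain both a quark core and a pair of hadrons. Fern\'andez, Entem and Ortega~\cite{FEO} computed these components in a constituent quark model. Their $X(3872)$ is $8.0\%$ $c\bar c$, $86.6\%$ neutral $D\bar D^*$ and $4.6\%$ charged $D\bar D^*$. Their $\Lambda_c^+(2940)$ is a $D^*N$ molecule with a $2.5\%$ isovector part. One would like to know how far such numbers are fixed by observables.

Weinberg's relation~\cite{Wein} gives the core probability $Z$ up to range corrections. Li, Guo, Pang and Wu~\cite{Li} improved it to an integral over the phase shift, which becomes a one-sided bound when it is truncated. They assume one channel, a separable amplitude, no non-pole term in the Low equation and no CDD zeros. With their formula, a fit to the LHCb and BESIII data gives $1-Z=0.97(2)$~\cite{Ji}. Bounds on renormalization constants from phase shifts also have a long history in field theory~\cite{DFH}.

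A second test uses the effective range $r_0$. In one channel, $r_0>0$ for an attractive potential with a shallow bound state~\cite{Smor}, and Germani has extended this to repulsive cores~\cite{Germ}. The LHCb line shape~\cite{LHCb} gives $r_0=-5.34$ fm, which was read as evidence for a compact state~\cite{Espo}. Baru {\it et al.}~\cite{Baru} noted that the single-channel theorem does not apply, and that the charged channel contributes about $-1.57$ fm in the zero-range limit. This value appears as a lower limit for molecules in an auxiliary-field parametrization~\cite{Card} and is respected by a delta-shell model~\cite{Nebb}. We know of no proof for general potentials.

In this work we prove that limit, and we bound $Z$ from both sides in the presence of coupled channels.

As in~\cite{FEO}, the hadrons are taken to be stable and isospin is broken only by their masses. Channel 1 is $D^0\bar D^{*0}$, whose threshold is the zero of energy. Channel 2 is $D^\pm D^{*\mp}$, at $\Delta=8.23$ MeV. We use a common reduced mass $\mu=966.6$ MeV, so that $\gamma=\sqrt{2\mu\Delta}=126.1$ MeV and $1/\gamma=1.56$ fm. The radial functions $u_1,u_2$ vanish at the origin and have isoscalar and isovector parts
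\[
s=(u_1+u_2)/\sqrt2,\qquad d=(u_1-u_2)/\sqrt2 .
\]
There are finitely many isoscalar bare states, with energies $M_j$, amplitudes $c_j$ and vertices $v_j(r)$. With local potentials $U_s/2\mu$ and $U_d/2\mu$, the Hamiltonian is defined by $q=2\mu\langle H\rangle$, where
\begin{equation}\label{q}
q=\int_0^\infty\!\Big(u_1'^2+u_2'^2+\gamma^2u_2^2+U_ss^2+U_dd^2+2s\sum_jc_jv_j\Big)dr+2\mu\sum_jM_jc_j^2 .
\end{equation}
The $X(3872)$ is the nondegenerate ground state, with energy $-B$. We write
\[
\kappa_1=\sqrt{2\mu B},\quad \kappa_2=\sqrt{\kappa_1^2+\gamma^2},\quad P_i=\|u_i\|^2,\quad Z=\sum_jc_j^2=1-P_1-P_2 .
\]
All potentials and vertices are real and bounded by a multiple of $e^{-mr}$ with $m>2\kappa_1$. At large distance $u_1\to Ae^{-\kappa_1r}$. The constant $A$ is observable, because the elastic amplitude has the pole $-A^2/(k^2+\kappa_1^2)$. Weinberg's compositeness is $X_W=A^2/2\kappa_1$.

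\section{Bounds in the charmonium sector}

We first bound the two molecular probabilities using the residue in the neutral channel alone. Choose a potential $W(r)\ge0$ with $U_s,U_d\le W$. One can always take $W=\max(U_s,U_d,0)$, and attractive forces correspond to $W=0$. Let $F_i$ be the solution of $-F_i''+(W+\kappa_i^2)F_i=0$ that behaves as $e^{-\kappa_ir}$ at infinity.

\begin{theorem}\label{th1}
If no vertex $v_j(r)$ changes sign, then
\begin{equation}\label{PW}
P_1\le A^2\|F_1\|^2,\qquad P_2\le A^2\,\frac{F_1(0)^2}{F_2(0)^2}\,\|F_2\|^2 .
\end{equation}
In particular, for attractive potentials of any range,
\begin{equation}\label{low}
P_1\le X_W,\qquad P_2\le\frac{\kappa_1}{\kappa_2}X_W,\qquad Z\ge1-X_W\Big(1+\frac{\kappa_1}{\kappa_2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Choose the phases of the bare states so that $v_j\le0$. We have $u_1'^2+u_2'^2=s'^2+d'^2$ and $u_2^2=\frac12(s^2+d^2)-sd$. All off-diagonal terms of~(\ref{q}) are therefore nonpositive in the isospin basis. Replacing $s,d,c_j$ by their absolute values preserves the norm and does not raise $q$, so the ground state can be taken with $s,d,c_j\ge0$. This is the usual Perron--Frobenius argument.

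The Schr\"odinger equation reads $-u_i''+(W+\kappa_i^2)u_i=\rho_i$, with
\[
\rho_{1,2}=\frac{\rho_s\pm\rho_d}{\sqrt2},\qquad \rho_s=(W-U_s)s-\sum_jc_jv_j,\qquad \rho_d=(W-U_d)d .
\]
Both $\rho_s$ and $\rho_d$ are nonnegative. Hence
\begin{equation}\label{dom}
|\rho_2(r)|\le\rho_1(r).
\end{equation}

Let $\varphi(p,r)$ solve $-\varphi''+W\varphi=p^2\varphi$ with $\varphi=0$, $\varphi'=1$ at the origin, and put $\varphi_i(r)=\varphi(i\kappa_i,r)$. Then $u_i=\int G_i(r,r')\rho_i(r')dr'$, where
\[
G_i(r,r')=\frac{\varphi_i(r_<)F_i(r_>)}{F_i(0)},\qquad A=\frac1{F_1(0)}\int_0^\infty\varphi_1\rho_1\,dr .
\]
The ratio $\varphi_1/F_1$ has derivative $F_1(0)/F_1^2>0$. So $G_1(r,r')\le F_1(r)\varphi_1(r')/F_1(0)$ for all $r,r'$. It follows that $0\le u_1\le AF_1$, which is the first bound.

For the second channel we expand in the functions $\varphi(p,\cdot)$ with real $p$. They are complete because $W\ge0$ has no bound state~\cite{Newt}. Integrating by parts, the expansion coefficients of $G_2(\cdot,r')$ and of $F_2/F_2(0)$ are, respectively,
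\[
\frac{\varphi(p,r')}{p^2+\kappa_2^2}\qquad\text{and}\qquad\frac1{p^2+\kappa_2^2}.
\]
Now iterate the Volterra equation
\[
\varphi(p,r)=\frac{\sin pr}{p}+\int_0^r\frac{\sin p(r-t)}{p}\,W(t)\varphi(p,t)\,dt ,
\]
using $W\ge0$ and $|\sin(px)/p|\le x\le\sinh(\kappa_1x)/\kappa_1$. This gives $|\varphi(p,r)|\le\varphi(0,r)\le\varphi_1(r)$. By Parseval's identity,
\begin{equation}\label{G}
\|G_2(\cdot,r')\|\le\varphi(0,r')\,\|F_2\|/F_2(0).
\end{equation}
Minkowski's inequality and~(\ref{dom}) then yield
\[
\|u_2\|\le\frac{\|F_2\|}{F_2(0)}\int_0^\infty\varphi_1\rho_1\,dr=A\,\frac{F_1(0)}{F_2(0)}\,\|F_2\| .
\]
For $W=0$ one has $F_i=e^{-\kappa_ir}$, and~(\ref{low}) follows.
\end{proof}

These bounds are optimal whenever the right-hand sides of~(\ref{PW}) add up to at most one. Take $U_s=U_d=W$ and a single bare state whose vertex is concentrated near the origin. Its strength and $M_1$ can be adjusted to give the prescribed $A$ and $B$. Then $\rho_1=\rho_2$, and $u_i\to AF_1(0)F_i/F_i(0)$ as the vertex shrinks, so both bounds are reached together. Thus, in this class and at fixed residue, a finite range of attraction can only raise $Z$ above its zero-range value.

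We turn to the effective range, defined by $k\cot\delta=-1/a+\frac12r_0k^2+\dots$ in the neutral channel.

\begin{theorem}\label{th2}
Suppose there are no bare states. Let $U_s$ and $U_d$ be nonnegative for $r<R_c$, nonpositive for $R_c<r<R$, and zero beyond $R$. If there is exactly one bound state and $a\ge R+1/\gamma$, then
\begin{equation}\label{r0}
r_0\ \ge\ \Big(1-\frac{R_c}{a}\Big)^2\Big(\frac23R_c-\frac1\gamma\Big)\ \ge\ -\frac1\gamma .
\end{equation}
For $R_c=0$ the bound also holds if there is no bound state and $a<0$.
\end{theorem}

\begin{proof}
Let $u$ be the zero-energy solution. For $r\ge R$ it has $u_1=\ell(r)\equiv1-r/a$ and $u_2\propto e^{-\gamma r}$. Bethe's Wronskian identity~\cite{Beth}, summed over the channels, gives
\begin{equation}\label{bethe}
\frac{r_0}2=\int_0^R(\ell^2-u_1^2)\,dr-\int_0^\infty u_2^2\,dr .
\end{equation}

We first show that $s,d\ge0$ on $[0,R]$. Put $\beta=1/(a-R)$, so that $\beta\le\gamma$. For $w=(w_1,w_2)$, let $q_R[w]$ be the integral in~(\ref{q}) restricted to $[0,R]$, plus $\beta w_1(R)^2+\gamma w_2(R)^2$. Integration by parts gives $q_R(u,w)=0$ for every $w$.

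To see that $q_R\ge0$, subtract a multiple of $u$ from $w$ so that $w_1(R)=0$. Continue $w$ beyond $R$ by $w_1=0$ and $w_2\propto e^{-\gamma r}$. Then $q[w]=q_R[w]$, which is nonnegative if there is no bound state. If there is one, continue $u_1$ linearly from $R$ to a zero at some $L>a$, and by zero afterwards. The resulting function $\tilde u$ satisfies
\[
q[\tilde u]=\ell(R)^2\Big(\frac1{L-R}-\beta\Big)<0,\qquad q(\tilde u,w)=0 .
\]
So $q[w]<0$ would give a two-dimensional negative subspace, and hence two bound states. Therefore $q_R\ge0$, and $u$ is a minimizer.

The terms of $q_R$ that mix $s$ and $d$ are $-\gamma^2\int sd\,dr-(\gamma-\beta)s(R)d(R)$. Passing to $|s|,|d|$ lowers $q_R$ strictly unless $sd\ge0$, so every minimizer has $|w_2|\le|w_1|$. A minimizer with $w_1(R)=0$ thus has $w(R)=0$. Its boundary conditions give $w'(R)=0$, so it vanishes identically. The minimizer is therefore unique up to a factor, and $u$ coincides with the one built from $|s|,|d|$.

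On $[R_c,R]$ we now have $-u_1''=\rho_1$ and $-u_2''+\gamma^2u_2=\rho_2$ with $|\rho_2|\le\rho_1$, as in~(\ref{dom}). Taylor's formula gives
\[
0\le u_1(r)=\ell(r)-\int_r^R(t-r)\rho_1(t)\,dt\le\ell(r).
\]
For $r>R_c$, the function $u_2$ is $u_2(R_c)e^{-\gamma(r-R_c)}$ plus the Dirichlet Green function of this half-line applied to $\rho_2$. Using~(\ref{G}) with $W=0$, and $|u_2(R_c)|\le u_1(R_c)$, we find
\[
\Big(\int_{R_c}^\infty u_2^2\,dr\Big)^{1/2}\le\frac1{\sqrt{2\gamma}}\Big[u_1(R_c)+\int_{R_c}^R(t-R_c)\rho_1\,dt\Big]=\frac{\ell(R_c)}{\sqrt{2\gamma}} .
\]
With~(\ref{bethe}), this proves the case $R_c=0$.

Inside the core $u\cdot u''=U_ss^2+U_dd^2+\gamma^2u_2^2\ge0$, so $|u|=(u_1^2+u_2^2)^{1/2}$ is convex. It vanishes at the origin and is at most $\sqrt2\,\ell(R_c)$ at $R_c$. Hence $\int_0^{R_c}|u|^2\le\frac23R_c\ell(R_c)^2$. For $a>0$ we also have $\int_0^{R_c}\ell^2\ge R_c\ell(R_c)^2$. Inserting these estimates in~(\ref{bethe}) gives~(\ref{r0}).
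\end{proof}

The constant $-1/\gamma=-1.56$ fm cannot be improved, since it is the zero-range limit of an isoscalar well with $U_d=0$~\cite{Baru}. The condition on $a$ is mild, as the fits give $|a|$ of about 10 fm or more~\cite{Ji,Baru}. For $\gamma\to\infty$ one recovers the single-channel positivity of~\cite{Smor,Germ}.

The hypothesis on the isovector force is essential. Take a zero-range isoscalar attraction tuned to $a=\infty$, and an isovector hard core of radius $R$. Outside the core $u_1=1$ and $u_2=e^{-\gamma(r-R)}$. Inside, $u_1=u_2=y$ with $y''=\gamma^2y/2$, $y(R)=1$ and $y'(R)=-\gamma/2$. Equation~(\ref{bethe}) becomes
\begin{equation}\label{counter}
r_0=R-\frac{3\sinh(\sqrt2\gamma R)}{\sqrt2\,\gamma}-\frac{2\cosh(\sqrt2\gamma R)-1}{\gamma}.
\end{equation}
For $R=1$ fm this is $-5.36$ fm, close to the value quoted for a compact state, although $Z=0$ and the isoscalar force is purely attractive. We do not propose this as a realistic model. It shows that the gap of four fermi between the two pictures~\cite{Nebb} depends on an assumption about the $I=1$ interaction.

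The upper bound on $Z$ needs neither locality nor isospin symmetry. We now allow any finite number of channels and partial waves with thresholds at $E\ge0$, and vertices with nodes. We write the hadronic part of $H$ as $H_W-Y^\dagger Y$, where $H_W$ is the free Hamiltonian plus $W/2\mu$, $W\ge0$, and $Ye^{mr/2}$ is bounded. An attractive interaction has $W=0$. Every interaction $V$ with $e^{mr/2}Ve^{mr/2}$ bounded has this form for a large enough $W$. This includes tensor forces and the nonlocal kernels of quark models.

Let $S$ and $S_W$ be the scattering matrices of $H$ and $H_W$. Write the eigenvalues of $\hat S=S_W^{-1}S$ as $e^{2i\delta}$ with $0\le\delta<\pi$, and let $\delta_+(E)$ be the largest of these phases. For $W=0$ it is the largest physical eigenphase.

\begin{theorem}\label{th3}
Let $H$ have exactly one bound state, and no embedded eigenvalue or threshold resonance in $[0,E_m]$. Suppose that $\delta_+$ is continuous on $(0,E_m]$ and tends to $\pi$ at threshold. Then the total probability of the bare states satisfies
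\begin{equation}\label{up}
Z\le\exp\Big[-\frac1\pi\int_0^{E_m}\frac{\pi-\delta_+(E)}{E+B}\,dE\Big].
\end{equation}
\end{theorem}

\begin{proof}
Assume $Z>0$, and let $\chi$ be the normalized bare part of the bound state. Its propagator $h(z)=\langle\chi|(H-z)^{-1}|\chi\rangle$ is the Stieltjes transform of a probability measure on $[-B,\infty)$, with weight $Z$ at $-B$.

We use the exponential representation of Aronszajn and Donoghue~\cite{AD}. It states that, for a real constant $C$,
\[
\ln h(z)=C+\frac1\pi\int\Big(\frac1{E-z}-\frac E{1+E^2}\Big)\theta(E)\,dE,\qquad \theta(E)=\arg h(E+i0)\in[0,\pi].
\]
Here $\theta=0$ below $-B$. The function $1/(-B-z)$ has the same representation, with $\theta=\pi$ above $-B$. The product $(-B-x)h(x)$ tends to $1$ as $x\to-\infty$ and to $Z$ as $x\to-B$. Subtracting the two representations and taking these limits by monotone convergence gives
\begin{equation}\label{exact}
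Z=\exp\Big[-\frac1\pi\int_{-B}^\infty\frac{\pi-\theta(E)}{E+B}\,dE\Big].
\end{equation}
The integrand is nonnegative, so it suffices to prove $\theta\le\delta_+$ on $(0,E_m]$. We do this by a Birman--Schwinger counting of eigenphases, a device known from the theory of the spectral shift function~\cite{Push}.

Let $\Gamma u=(Yu,\langle v_j|u\rangle/2\mu)$ and $J(z)=1\oplus\mathrm{diag}(M_j-z)$, and define
\[
Q(z)=J(z)-\Gamma(H_W-z)^{-1}\Gamma^\dagger .
\]
Both $Q(z)$ and $H-z$ are Schur complements of
\[
\begin{pmatrix}H_W-z&\Gamma^\dagger\\ \Gamma&J(z)\end{pmatrix},
\]
taken with respect to $H_W-z$ and to the unit block of $J$. Hence $h(z)=\langle\chi|Q(z)^{-1}|\chi\rangle$. For real $z<0$ these two blocks are positive, so $Q(z)$ has as many negative eigenvalues as $H-z$.

We need the following standard facts of short-range scattering theory~\cite{Newt,Yaf}. The operator $Q-1$ is compact and norm continuous up to the real axis. The absence of embedded eigenvalues and threshold resonances means that $Q(E+i0)$ is invertible on $[0,E_m]$. Finally,
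\[
Q(E+i0)=K-ibb^\dagger,\qquad \hat S=1+2i\,b^\dagger Q^{-1}b .
\]
Here $K$ is self-adjoint, and $b$ is $\sqrt\pi\,\Gamma$ applied to the energy-normalized scattering states of $H_W$ in the open channels.

For $0<\alpha<\pi$ put $Q_\alpha=K-\cot\alpha\;bb^\dagger$, which increases with $\alpha$. If $Q_\alpha y=0$ with $y\ne0$, then $x=b^\dagger y$ satisfies $Qy=(\cot\alpha-i)bx$. So $x\ne0$, and
\[
\hat Sx=\frac{\cot\alpha+i}{\cot\alpha-i}\,x=e^{2i\alpha}x .
\]
Conversely, such an eigenvector $x$ gives the null vector $y=Q^{-1}bx$ of $Q_\alpha$. Therefore $Q_\alpha$ is invertible on the connected region $0<E\le E_m$, $\delta_+(E)<\alpha<\pi$, and its number of negative eigenvalues is constant there.

We evaluate that number at a small $E>0$, where $\delta_+>\pi/2$. By continuity from $E<0$, the operator $Q_{\pi/2}=K$ is invertible and has one negative eigenvalue. By monotonicity, $Q_{\delta_+}$ has at most one nonpositive eigenvalue. It has the eigenvalue zero, so $Q_{\delta_+}\ge0$. Thus $Q_\alpha>0$ throughout the region.

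Now put $y=Q^{-1}\chi$. Then $h=\langle Qy|y\rangle=\langle y|K|y\rangle+i\|b^\dagger y\|^2$, and
\[
\mathrm{Re}\,h-\cot\alpha\;\mathrm{Im}\,h=\langle y|Q_\alpha|y\rangle>0 .
\]
This means $\theta<\alpha$. Letting $\alpha$ decrease to $\delta_+$ completes the proof.
\end{proof}

For $Y=0$ and one bare state with a vertex that never vanishes on shell, $\delta_+=\theta$, and~(\ref{up}) becomes an equality as $E_m\to\infty$. With one channel and $W=0$ this is the formula of~\cite{Li}. Theorem~\ref{th3} shows that their truncated integral is an exact bound in terms of the true phase, for any attractive interaction and any number of bare states. It also identifies the phase to be used above the charged threshold. Nothing is assumed above $E_m$, so a second $1^{++}$ state, such as the $X(3940)$ of~\cite{FEO}, only limits the interval that can be used.

The two bounds on $Z$ take a closed form for the Flatt\'e amplitude used by LHCb. With the widths removed, it is
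\[
f_{11}=-\frac{g}{2D},\qquad D=E-E_f+\frac{ig}2(k_1+k_2),\qquad E_f=-B-\frac g2(\kappa_1+\kappa_2),
\]
where $k_i$ are the channel momenta. Define
\[
Z_F=\frac1{D'(-B)}=\Big[1+\frac{\mu g}2\Big(\frac1{\kappa_1}+\frac1{\kappa_2}\Big)\Big]^{-1}.
\]
The residue is $A^2=\mu gZ_F$, so~(\ref{low}) reads $Z\ge Z_F$.

The eigenphase is $\delta_+=\pi-\arg D$. Applied to $-1/D$, Eq.~(\ref{exact}) shows that the right-hand side of~(\ref{up}) tends to $Z_F$ as $E_m\to\infty$. Above the charged threshold $\arg D\le\arctan(2\mu g/k_1)$, because $E_f<0$. For $E_m>\Delta$, with $k_m=\sqrt{2\mu E_m}$ and $x=2\mu g/k_m$, it follows that
\[
\ln\frac Z{Z_F}\le\frac2\pi\int_0^x\frac{\arctan t}t\,dt\le\ln(1+x).
\]
The last inequality holds for $x\le1$ because $2x/\pi\le x\ln2\le\ln(1+x)$. It extends to $x>1$ because both sides decrease by $\ln x$ under $x\to1/x$. Altogether,
\begin{equation}\label{two}
Z_F\ \le\ Z\ \le\ Z_F+\frac{4\kappa_1X_W}{k_m}.
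\end{equation}
This gives Weinberg's range correction a sign and an explicit size. It applies to attractive Hamiltonians obeying both theorems, insofar as they reproduce the Flatt\'e residue and eigenphase. A phase error of at most $\eta$ changes the upper bound by a factor of at most $(1+E_m/B)^{\eta/\pi}$.

\begin{table}[t]
\begin{center}
\begin{tabular}{ccccc}
\hline\hline
$B$ (MeV) & $g$ & $P_1$ & $P_2$ & $Z$\\
\hline
0.02 & 0.108 & $\le85.6$ & $\le4.3$ & $10.1$ to $19.3$\\
0.02 & $\infty$ & $\le95.4$ & $\le4.7$ & $0$ to $10.2$\\
0.16 & $\infty$ & $\le87.9$ & $\le12.2$ & $0$ to $26.5$\\
\hline\hline
\end{tabular}
\caption{\label{tab}Probabilities (in \%) allowed by Eqs.~(\ref{low}) and~(\ref{two}) for a Flatt\'e amplitude valid up to 3.9 GeV ($k_m=234$ MeV).}
\end{center}
\end{table}

Table~\ref{tab} evaluates these formulas. The first row uses the LHCb central parameters, which would require a core somewhat larger than the $8\%$ of~\cite{FEO}. The data allow much larger $g$~\cite{Baru}, however, and the second row shows that limit. The last row uses the binding energy of~\cite{Ji}. The rows are illustrations, not fits, and they do not exclude $Z=0$.

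The intervals are wider than the error on $1-Z=0.97(2)$. That estimate integrates the neutral-channel phase up to the cutoff, about 1 GeV in momentum, well beyond the fitted region. We have not evaluated~(\ref{up}) for the amplitude of~\cite{Ji}.

\section{The $\Lambda_c^+(2940)$}

In the baryon sector, channels 1 and 2 are $D^{*0}p$ and $D^{*+}n$. They open at 2945.12 MeV and $\Delta=4.70$ MeV higher~\cite{PDG}. As in~\cite{FEO}, the decay to $DN$ is left out of the bound-state equation. The interaction may be nonlocal, may mix $S$ and $D$ waves, and may couple to isoscalar three-quark states. We assume only that it conserves isospin and that the isovector $D^*N$ Hamiltonian $H_{I=1}$, taken at $\Delta=0$, has no bound state.

An elementary argument then controls the isospin mixing. The isovector part of the Schr\"odinger equation is
\[
\Big(H_{I=1}+B+\frac\Delta2\Big)d=\frac\Delta2\,s .
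\]
Take the scalar product with $d$ and use $H_{I=1}\ge0$. This gives $\|d\|^2\le\epsilon\,\mathrm{Re}\langle d|s\rangle$, with $\epsilon=\Delta/(\Delta+2B)$. We also have $2\,\mathrm{Re}\langle d|s\rangle=P_1-P_2$ and $\|s\|^2+\|d\|^2\le1$. With the triangle and Schwarz inequalities, $P_{I=1}=\|d\|^2$ therefore satisfies
\begin{equation}\label{iso}
\frac12\big(\sqrt{P_1}-\sqrt{P_2}\big)^2\le P_{I=1}\le\frac\epsilon2(P_1-P_2),\qquad P_{I=1}\le\frac{\epsilon^2}{1+\epsilon^2}.
\end{equation}

The measured mass corresponds to $B=5.5$ MeV~\cite{PDG}, and gives $P_{I=1}\le8.3\%$ for any spin assignment. The state found in~\cite{FEO} has mass 2938.80 MeV, $P_1=63.93\%$ and $P_2=36.07\%$. For these values~(\ref{iso}) gives $1.9\%\le P_{I=1}\le3.8\%$, which contains their $2.48\%$. The near purity of isospin is thus a consequence of the masses and of the absence of isovector binding, and does not test the details of the model.

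\section{Summary}

We have bounded the charmonium content of the $X(3872)$ from below by the pole residue, Eqs.~(\ref{PW}) and~(\ref{low}), and from above by the largest eigenphase, Eq.~(\ref{up}). For a pure molecule with attractive central forces, or with a common repulsive core, the optimal limit on the effective range is $-1/\sqrt{2\mu\Delta}$. An isovector repulsion that reaches further can produce much lower values. The isovector admixture of a molecular $\Lambda_c^+(2940)$ is limited by its mass.

All results assume a Hermitian Hamiltonian, so they omit the $D^*$ width, inelastic decays and on-shell pion exchange. Theorems~\ref{th1} and~\ref{th2} also require local central forces, and the first requires vertices without nodes. A given quark model, including that of~\cite{FEO}, need not meet these two conditions. Theorem~\ref{th3} and Eq.~(\ref{iso}) do not require them. The compositions of the $X(3940)$, $X(3915)$, $Y(3940)$ and $X_c(3250)$ are not addressed here.

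\end{document}
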